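\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cg}{\chi^{\mathrm g}_\beta}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Chemotaxis models with signal-dependent sensitivity and a logistic-type source:
Sharp growth of the global stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Neumann problem for
\begin{equation}\tag{CM}
u_t=\Delta u-\chi_0\nabla\cdot\Big(\frac{u^m}{(1+v)^\beta}\nabla v\Big)+u-u^{1+\alpha},
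\qquad 0=\Delta v-v+u^\gamma
\end{equation}
in a bounded smooth domain of $\R^N$. Let $\cg$ be the largest number such that the equilibrium $(1,1)$ is globally asymptotically stable for all $\chi_0<\cg$. Chen, Ruau and Shen showed that the linear stability threshold is of order $2^\beta$ and that, under restrictions on the exponents, $\cg\ge(e/2-o(1))\beta$ as $\beta\to\infty$.

For $m=1$ and all $\alpha,\gamma>0$, we prove that $\cg$ has exact order $\beta^2$ on intervals. On every planar domain it has order at least $\beta\log\beta$, and this order is attained on discs. If also $\gamma=1$, we find the sharp constants. In the classical case $m=\alpha=\gamma=1$,
\[
\cg\sim\tfrac34e^2\coth^2(L)\,\beta^2\quad\text{on }(0,L),\qquad
\cg\ge(2e-o(1))\,\beta\log\beta\quad\text{on planar domains},
\]
with equality on discs of radius at most one. In every dimension we obtain a lower bound of order $\beta^{(m+\gamma-1)/\gamma}$ under weaker restrictions on the exponents. For $m=1$ we also obtain an upper bound of order $\beta^2$ on balls.
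\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded, connected, smooth domain. We consider the Keller--Segel system
\begin{equation}\label{E:main}
\begin{dcases}
u_t=\Delta u-\nabla\cdot\big(u^m\chi(v)\nabla v\big)+u-u^{1+\alpha}, & x\in\Omega,\\
0=\Delta v-v+u^\gamma, & x\in\Omega,\\
\partial_nu=\partial_nv=0, & x\in\partial\Omega,
\end{dcases}
\qquad \chi(v)=\frac{\chi_0}{(1+v)^\beta},
\end{equation}
with $m\ge1$ and $\alpha,\gamma>0$. The population $u$ produces the signal $v$ and moves up its gradient. The exponent $\beta$ measures how quickly this response weakens as the signal accumulates. The only positive constant solution is $(1,1)$, and we ask how large $\chi_0$ can be while this solution still attracts all bounded positive solutions.

For $\beta=0$, sufficient conditions were given by Tello and Winkler \cite{TW}, Galakhov, Salieva and Tello \cite{GST}, and Xiang \cite{X}; see also He and Zheng \cite{HZ}. Spike steady states for large constant sensitivity were constructed by Kong, Wei and Xu \cite{KWX1,KWX2}. For sensitivities that decay at infinity, Fujie and Senba \cite{FS} proved boundedness in planar domains in the source-free model with linear production.

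The closest work is the series of Chen, Ruau and Shen \cite{I,II,III}. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the nonzero Neumann eigenvalues of $-\Delta$. By \cite[Theorem 2.2]{II}, $(1,1)$ loses linear stability at
\begin{equation}\label{E:linear}
\chi_\beta^*=\frac{2^\beta}{\gamma}\min_{n\ge1}\frac{(\lambda_n+\alpha)(1+\lambda_n)}{\lambda_n}>\frac{2^\beta}{\gamma}.
\end{equation}
By \cite[Theorem 2.3]{II}, it is globally stable for $\chi_0\le0$, and also for positive $\chi_0$ below explicit bounds, provided that
\begin{equation}\label{E:old-exponents}
\alpha+1\ge2\gamma,\qquad\text{or}\qquad \gamma\ge1\ \text{ and }\ \alpha+1\ge m+\gamma .
\end{equation}
For large $\beta$ these bounds equal
\begin{equation}\label{E:old-bound}
\frac1{2\Theta}\sim\frac e2\,\beta,\qquad\text{where}\quad
\Theta:=\max_{z\ge0}\frac z{(1+z)^\beta}=\frac{(\beta-1)^{\beta-1}}{\beta^\beta}.
\end{equation}
On intervals, \cite{III} shows that the bifurcation at a simple critical mode is subcritical for large $\beta$, so that global stability fails just below $\chi_\beta^*$. That paper also studies spike-like solutions as $\chi_0\to\infty$. To our knowledge, the position of the global threshold between the linear bound \eqref{E:old-bound} and the exponential bound \eqref{E:linear} has not been determined.

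We show that, for $m=1$, it is superlinear in dimensions one and two but only polynomial on intervals and balls. The obstruction is a narrow spike of small mass. Its signal is of size $1/\beta$, which is too weak to switch off the sensitivity, and its density is high enough for the logistic term to stop further growth.

\smallskip
\noindent\textbf{Organization of the paper:} Section~\ref{S:results} contains the statements and remarks. Theorems~\ref{T:general}, \ref{T:order} and \ref{T:constants} are proved in Sections~\ref{S:general}, \ref{S:order} and \ref{S:constants}, respectively. Appendix~\ref{S:appendix} lists the known results that we use and proves a gradient estimate.

\section{Statements of the main results and remarks}\label{S:results}

\subsection{Definitions and notation}

Solutions are positive and classical, with data $u_0\in C(\overline\Omega)$ satisfying $\min u_0>0$. Constants $c,C>0$ may depend on $\Omega,m,\alpha,\gamma$ and on other fixed quantities, but never on $\beta$, $\chi_0$ or the solution. We write
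\[
b:=\chi(v)\nabla v,\qquad w:=\beta v,\qquad
\omega_1(\beta):=\beta^2,\qquad \omega_2(\beta):=\beta\log\beta .
\]

\begin{definition}
As in \cite{II}, $(1,1)$ is \emph{globally asymptotically stable} if $\|u(t)-1\|_\infty\to0$ for every global bounded positive solution of \eqref{E:main}. The \emph{global stability threshold} is
\[
\cg:=\sup\{\bar\chi:\ (1,1)\text{ is globally asymptotically stable for every }\chi_0\le\bar\chi\}.
\]
\end{definition}

A nonconstant positive steady state at some value $\chi_0$ forces $\cg\le\chi_0$.

\subsection{Statements of the main results}

The first result holds in all dimensions and allows nonlinear mobility.

\begin{theorem}[Global stability in any dimension]\label{T:general}
Assume that $m=1$ or $\gamma\le\alpha+1$, and put $\nu=(m-1)/\gamma$. Then, with $0^0=1$,
\[
\liminf_{\beta\to\infty}\frac{\cg}{\beta^{1+\nu}}\ge e^{1+\nu}\nu^{-\nu}.
\]
\end{theorem}

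The second result gives the order of growth, with no condition on $\alpha$ and $\gamma$.

\begin{theorem}[Order of the threshold]\label{T:order}
Let $m=1$ and $\alpha,\gamma>0$.
\begin{itemize}
\item[(1)] If $N\le2$ and $\beta\ge3$, then $\cg\ge c\,\omega_N(\beta)$. Moreover, for every $\chi_0>0$, all solutions are global and bounded.
\item[(2)] Let $\beta$ be large. If $\Omega$ is an interval, or a ball in any dimension, then \eqref{E:main} has a nonconstant positive steady state for some $\chi_0\le C\beta^2$. If $\Omega$ is a disc, it has one for some $\chi_0\le C\beta\log\beta$.
\end{itemize}
In particular, as $\beta\to\infty$, $\cg\asymp\beta^2$ on every interval and $\cg\asymp\beta\log\beta$ on every disc.
\end{theorem}

The third result gives the sharp constants for linear signal production. Put
\[
\mathcal I_\alpha:=\int_0^1(1-z^2)^\alpha\,dz=\int_0^\infty\sech^{2+2\alpha}y\,dy .
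\]

\begin{theorem}[Sharp constants]\label{T:constants}
Let $m=\gamma=1$ and $\alpha>0$.
\begin{itemize}
\item[(1)] If $\Omega=(0,L)$, then
\[
\lim_{\beta\to\infty}\frac{\cg}{\beta^2}=\frac{e^2}{2}\,\mathcal I_\alpha^{-1/\alpha}\coth^2L .
\]
\item[(2)] If $N=2$, then
\[
\liminf_{\beta\to\infty}\frac{\cg}{\beta\log\beta}\ge2e .
\]
If $\Omega$ is a disc of radius at most $1$, the limit exists and equals $2e$.
\end{itemize}
\end{theorem}

\subsection{Remarks on the main results and techniques}

\begin{remark}[Comparison with earlier thresholds]
Each alternative in \eqref{E:old-exponents} implies $\gamma\le\alpha+1$. Thus Theorem~\ref{T:general} covers all the exponents in \cite[Theorem 2.3]{II}, and for $m=1$ it needs no restriction at all. It improves \eqref{E:old-bound} by a factor $2$ if $m=1$ and by a power of $\beta$ if $m>1$. Theorem~\ref{T:order} improves \eqref{E:old-bound} by a factor of order $\beta$ if $N=1$ and $\log\beta$ if $N=2$. All our lower bounds lie below $\chi_\beta^*$, so in these ranges the convergence is exponential in $C^1(\overline\Omega)$ by (P4) of Appendix~\ref{S:appendix}.
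\end{remark}

\begin{remark}[What remains open]
We do not improve \cite{II} for small $\beta$, and we do not claim that Theorem~\ref{T:general} is sharp. In the plane, the matching upper bounds are proved only for discs. For $m=1$ and $N\ge3$ we know only that $(e-o(1))\beta\le\cg\le C\beta^2$ on balls.

Steady states, at least, cannot appear much earlier than in the plane. Let $m=1$, let $N$ be arbitrary, and suppose $0<\chi_0\le(1-\delta)\gamma^{-1}\beta\log\beta$. For a positive steady state put $\phi=-\frac{\chi_0}{\beta-1}(1+v)^{1-\beta}$. Then $\nabla\cdot(e^\phi\nabla(ue^{-\phi}))=u(u^\alpha-1)$, and the maximum principle gives $|\log u|\le\osc\phi\le\chi_0/(\beta-1)$. Hence $v\ge\beta^{\delta/2-1}$ for large $\beta$. This makes $\osc\phi$ tend to zero, and Lemma~\ref{L:converge} gives $u\equiv1$.
\end{remark}

\begin{remark}[Methods]
\begin{itemize}
\item[(1)] The main new tool is Lemma~\ref{L:backward}, which follows a maximum of $u$ backward in time. While the drift is negligible, the maximum must come from a plateau of growing width. The signal of this plateau suppresses the drift on the next scale, and the argument continues up to scale one.
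\item[(2)] Lemma~\ref{L:lower} refines the comparison argument of \cite[Theorem 2.1(2)]{II}, and Lemma~\ref{L:converge} uses the Lyapunov function of that paper. Lemma~\ref{L:gradient} is a dimension-dependent relative of \cite[Lemma 5.2]{II}.
\item[(3)] The sharp constants come from a blow-up argument. The limit problem is treated by symmetrization, an idea taken from D\'iaz, Nagai and Rakotoson \cite{DNR}.
\item[(4)] Our steady states have the same limiting profiles as the spikes in \cite{KWX1,KWX2}. We obtain them from Schauder's theorem, with $\chi_0$ as an unknown.
\end{itemize}
\end{remark}

\section{Stabilization lemmas and proof of Theorem~\ref{T:general}}\label{S:general}

From now on $\chi_0>0$. We use the notation and the facts (P1)--(P5) of Appendix~\ref{S:appendix}.

\begin{lemma}\label{L:lower}
Let $\beta>1$ and $H(s):=1-s^\alpha-\chi_0\Theta s^{m-1}(1+s^\gamma)^{1-\beta}$. If $y'=yH(y)$ and $0<y(t_0)\le\min u(t_0)$, then $u(t,\cdot)\ge y(t)$ for $t\ge t_0$.
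\end{lemma}

\begin{proof}
We have
\begin{equation}\label{E:divb}
\nabla\cdot b=\chi(v)(v-u^\gamma)+\chi'(v)|\nabla v|^2\le\chi(v)(v-u^\gamma).
\end{equation}
Writing $1+v=(1+u^\gamma)(1+z)$ shows that the right side is at most $\chi_0\Theta(1+u^\gamma)^{1-\beta}$. Hence $u_t\ge\Delta u-mu^{m-1}b\cdot\nabla u+uH(u)$, and the comparison principle applies.
\end{proof}

\begin{lemma}\label{L:converge}
For every $K\ge1$ there is $\eta>0$ with the following property. Let $\beta\ge2$ and $\chi_0\le\eta(1+\eta)^\beta$. A global bounded solution converges to $(1,1)$ if one of the following holds:
\begin{itemize}
\item[(1)] $\liminf_{t\to\infty}\min u\ge1/K$, and either $\gamma\le\alpha+1$ or $\limsup_{t\to\infty}\|u\|_\infty\le K$;
\item[(2)] $\limsup_{t\to\infty}\|u\|_\infty\le K$ and $\limsup_{t\to\infty}\int_\Omega u\ge1/K$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For large $t$ we have $v\ge v_0:=(2K)^{-\gamma}$. Take $\eta\le v_0$, so that $\chi\le\eta$ on $[v_0,\infty)$. Let $h(s)=\int_1^s(1-\tau^{1-2m})\,d\tau\ge0$. Integration by parts, Young's inequality and $(1-u^{2-2m})(u^\alpha-1)\ge0$ give
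\[
\frac d{dt}\int_\Omega h(u)\le\frac{2m-1}4\int_\Omega|b|^2-\int_\Omega(u-1)(u^\alpha-1).
\]
Put $\Psi(v)=\int_1^v\chi^2$. Since $\int_1^\infty\chi^2=2\chi(1)^2/(2\beta-1)$, we have $|\Psi(v)|\le\eta^2\min\{|v-1|,1\}$ for $v\ge v_0$. Testing the equation for $v$ with $\Psi(v)$ gives
\[
\int_\Omega|b|^2=\int_\Omega(u^\gamma-v)\Psi(v)
\le\int_\Omega\big(|u^\gamma-1|-|v-1|\big)|\Psi(v)|
\le\eta^2\int_\Omega|u^\gamma-1|\min\{|u^\gamma-1|,1\}.
\]
The last integrand is at most $C(u-1)(u^\alpha-1)$ for $0\le u\le2K$, and for all $u\ge0$ if $\gamma\le\alpha+1$. So, for small $\eta$, the function $t\mapsto\int_\Omega(u-1)(u^\alpha-1)$ is integrable at infinity. It is uniformly continuous by (P3), so it tends to zero, and (P4) applies.

(2) There are arbitrarily large $t_1$ such that $u\le2K$ for $t\ge t_1$ and $\int_\Omega u(t_1)\ge1/(2K)$. Put $\lambda=(2K)^\alpha$. On $[t_1,t_1+1]$ we have $\frac d{dt}\int u\ge-\lambda\int u$. Hence $\int u^\gamma\ge c$, $v\ge c$ and $|\nabla v|\le C$ there, so $|b|\le C\eta$ if $\eta$ is small. Duhamel's formula for $u_t-\Delta u+\lambda u\ge-\nabla\cdot(u^mb)$ and \eqref{E:heat} give
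\[
u(t_1+1,\cdot)\ge c\,e^{-\lambda}\int_\Omega u(t_1)-C\eta\ge c_1
\]
for small $\eta$, where $c_1\in(0,1)$ does not depend on $\eta$. If $\eta\le c_1^\gamma$, then $H(c_1)\ge1-c_1^\alpha-2\eta$, which is positive for small $\eta$. By Lemma~\ref{L:lower}, $u\ge c_1$ at all later times. Now apply (1) with $\max\{K,1/c_1\}$ in place of $K$.
\end{proof}

Recall the length $r(F)$ from \eqref{E:r}.

\begin{lemma}[Backward estimate]\label{L:backward}
Let $m=1$, $\beta\ge1$, $A\ge1$, $F=\beta A^\gamma$, $r=r(F)$ and $0<T\le1/4$. Let $(u,v)$ be a solution on $[-T,0]$ such that
\[
u\le A=u(0,x_0)\qquad\text{and}\qquad\chi(v)\le\chi_1(1+w)^{-3}.
\]
Put
\[
\varepsilon:=\frac{\chi_1Fr^2}{\beta},\qquad
J(t):=\int_0^t\!\!\int_\Omega|\nabla_yp_s(x_0,y)|\,|b(-s,y)|\,dy\,ds .
\]
There are $C_1,\varepsilon_0>0$, depending only on $\Omega$ and $\gamma$, with the following properties. If
\begin{equation}\label{E:hyp}
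J(\min\{T,\Lambda^2r^2\})+C_1\varepsilon/\Lambda<\tfrac14\qquad\text{for some }\Lambda\ge1,
\end{equation}
then $\int_\Omega p_T(x_0,y)u(-T,y)\,dy\ge A/2$. Condition \eqref{E:hyp} holds whenever $\varepsilon\le\varepsilon_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:gradient} with $f=\beta u^\gamma$,
\begin{equation}\label{E:drift}
r|b|\le C\varepsilon(1+w)^{-2}.
\end{equation}
Hence $J(\min\{T,r^2\})\le C\varepsilon$, which gives the last assertion with $\Lambda=1$.

Duhamel's formula gives $A\le\int_\Omega p_s(x_0,y)u(-s,y)\,dy+AJ(s)+As$. Therefore
\begin{equation}\label{E:plateau}
\int_\Omega p_s(x_0,y)u(-s,y)\,dy\ge A/2\qquad\text{for }0<s\le t_*:=\max\{t\le T:J(t)\le\tfrac14\}.
\end{equation}
We must show that $t_*=T$.

Let $r^2\le s\le t_*$ and put $\xi=\sqrt s/r\ge1$. By \eqref{E:heat}, there is a constant $\lambda\ge1$ such that $p_s(x_0,\cdot)$ has mass at most $1/8$ outside $B(x_0,\lambda\sqrt s)$. Let
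\[
E=\{y'\in\Omega\cap B(x_0,\lambda\sqrt s):u(-s,y')\ge A/8\}.
\]
By \eqref{E:plateau} and $u\le A$, we have $\int_Ep_s(x_0,\cdot)\ge1/4$. Thus $|E|\ge cs^{N/2}=c\,\xi^Nr^N$.

For $y\in\Omega$ put $z=|y-x_0|/\sqrt s$. If $y'\in E$, then $|y-y'|\le(\lambda+z)\xi r$, and the monotonicity properties of $\Gamma$ give $\Gamma(|y-y'|)\ge((\lambda+z)\xi)^{1-N}\Gamma(r)$. Since $Fr^N\Gamma(r)=1$,
\[
w(-s,y)\ge cF\int_E\Gamma(|y-y'|)\,dy'\ge c\,\xi\,(1+z)^{1-N}.
\]
By \eqref{E:drift}, $r|b(-s,y)|\le C\varepsilon\xi^{-2}(1+z)^{2N-2}$. The Gaussian bound for $\nabla_yp_s$ now gives $J'(s)\le C\varepsilon r^{-1}s^{-1/2}\xi^{-2}$. As $s^{-1/2}ds=2r\,d\xi$, we conclude that
\[
J(t_*)\le J(\min\{T,\Lambda^2r^2\})+C_1\varepsilon\int_\Lambda^\infty\xi^{-2}\,d\xi<\tfrac14 .
\]
Since $J$ is continuous, $t_*=T$.
\end{proof}

By Bernoulli's inequality, $(1+v)^\beta\ge(1+w/3)^3$ for $\beta\ge3$. So one may always take
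\begin{equation}\label{E:chi1}
\chi_1=27\chi_0\qquad(\beta\ge3).
\end{equation}

Let $(u,v)$ be global and bounded, and put $A=\limsup_{t\to\infty}\|u(t)\|_\infty\ge1$. By (P3), it has a limit solution $(\hat u,\hat v)$ with $\hat u\le A=\hat u(0,x_0)$ for some $x_0\in\overline\Omega$. We call this an \emph{extremal limit}.

\begin{lemma}\label{L:extremal}
Let $m=1$. There is $\eta_0>0$ such that the following holds for $\beta\ge2$ and $\chi_0\le\eta_0(1+\eta_0)^\beta$. If an extremal limit of $(u,v)$ satisfies the hypotheses of Lemma~\ref{L:backward}, including \eqref{E:hyp}, with $T=1/4$, then $(u,v)$ converges to $(1,1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:backward} and (P5),
\[
c\le cA\le\int_\Omega\hat u(-1/4)\le\limsup_{t\to\infty}\int_\Omega u\le|\Omega| .
\]
So Lemma~\ref{L:converge}(2) applies with a constant $K$ depending only on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
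Fix $\delta\in(0,1/2)$ and let $\chi_0\le(1-2\delta)e^{1+\nu}\nu^{-\nu}\beta^{1+\nu}$. As $\beta\to\infty$,
\[
\Theta\sim(e\beta)^{-1}\qquad\text{and}\qquad\sup_{y>0}y^\nu(1+y)^{1-\beta}\sim\nu^\nu(e\beta)^{-\nu}.
\]
Hence $H(s)\ge\delta-s^\alpha$ for large $\beta$, and Lemma~\ref{L:lower} gives $\liminf_{t\to\infty}\min u\ge\delta^{1/\alpha}$. Since $\chi_0$ grows only polynomially, Lemma~\ref{L:converge}(1) finishes the proof if $\gamma\le\alpha+1$.

If $m=1$, an extremal limit satisfies $\hat v\ge v_0:=\delta^{\gamma/\alpha}$. Applying Bernoulli's inequality to $(1+\hat v)^{\beta/2}$, we may take $\chi_1=216\chi_0(1+v_0)^{-\beta/2}$. Then $\varepsilon\le\chi_1\to0$, and Lemma~\ref{L:extremal} applies for large $\beta$.
\end{proof}

\section{Order of the threshold and proof of Theorem~\ref{T:order}}\label{S:order}

\subsection{Proof of Theorem~\ref{T:order}(1)}

\begin{proof}[Proof of Theorem~\ref{T:order}(1)]
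By \eqref{E:chi1} and \eqref{E:Fr2},
\begin{equation}\label{E:eps}
\varepsilon=\frac{27\chi_0}{\beta^2A^\gamma}\quad(N=1),\qquad\qquad
\varepsilon\le\frac{54\chi_0}{\beta\log(\beta A^\gamma)}\quad(N=2).
\end{equation}
If $\chi_0\le c\,\omega_N(\beta)$ with $c$ small, then $\varepsilon\le\varepsilon_0$ for every $A\ge1$, and $\chi_0\le\eta_0(1+\eta_0)^\beta$. Lemma~\ref{L:extremal} gives $\cg\ge c\,\omega_N(\beta)$.

Now let $\chi_0>0$ be arbitrary. Fix $t_1\in(0,T_{\max})$ and suppose that $u$ is unbounded on $[t_1,T_{\max})$. For large $A$, let $t_A>t_1$ be the first time after $t_1$ at which $\max u=A$. By \eqref{E:eps}, $\varepsilon\le\varepsilon_0$ for large $A$. Apply Lemma~\ref{L:backward} at time $t_A$ with $T=\min\{1/4,t_A-t_1\}$. It gives either $\|u(t_1)\|_\infty\ge A/2$ or $\int_\Omega u(t_A-1/4)\ge cA$. By (P5), both fail for large $A$. So $u$ is bounded, and it is global by (P1).
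\end{proof}

\subsection{Proof of Theorem~\ref{T:order}(2)}

We prove a more precise statement, which also gives the upper bounds in Theorem~\ref{T:constants}.

\begin{proposition}\label{P:steady}
Let $m=1$. For all large $\beta$, system \eqref{E:main} has a nonconstant positive steady state for some $\chi_0$ satisfying the following.
\begin{itemize}
\item[(1)] If $\Omega$ is an interval or a ball, then $\chi_0\le C\beta^2$. If $\Omega=(0,L)$ and $\gamma=1$, one can achieve $\chi_0\sim\frac{e^2}2\mathcal I_\alpha^{-1/\alpha}\coth^2(L)\,\beta^2$.
\item[(2)] If $\Omega$ is a disc, then $\chi_0\le C\beta\log\beta$. If its radius is at most $1$ and $\gamma=1$, one can achieve $\chi_0\sim2e\beta\log\beta$.
\end{itemize}
\end{proposition}

\begin{proof}
We look for solutions depending on one variable $x\in[0,R]$. Let $s>0$ be a constant, to be chosen later. There are two settings.
\begin{itemize}
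\item[(L)] \emph{Boundary layer.} Either $\Omega=(0,R)$, or $\Omega$ is a ball of radius $R$ and $x$ is the distance to its boundary. Put $\varpi=(1-x/R)^{N-1}$, $d=1$ and $\mu=s/\beta$.
\item[(S)] \emph{Central spike.} $\Omega$ is a disc of radius $R$ and $x$ is the distance to its center. Put $\varpi=x$, $d=2$ and $\mu=s/(\beta\log\beta)$.
\end{itemize}
In both settings $\Delta=\varpi^{-1}\partial_x\varpi\,\partial_x$. We write $d\sigma=\varpi\,dx$; integrals without limits are over $[0,R]$.

\smallskip
\noindent\textbf{Step 1 (A truncated problem).} Let $\mathcal S$ be the set of nonincreasing $f:[0,R]\to[0,1]$ with $\beta^{-2}\le\int f\,d\sigma\le\mu$. For large $\beta$ it is nonempty, convex, and compact in $L^1(\sigma)$. Given $f\in\mathcal S$, put
\[
g=f^{1/\gamma},\qquad\theta=\int f\,d\sigma,\qquad P=\frac\mu\theta\ge1,\qquad
A=\Big(\frac{\int g\,d\sigma}{\int g^{1+\alpha}\,d\sigma}\Big)^{1/\alpha}\ge1 .
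\]
Let $v$ be the Neumann solution of $-\Delta v+v=Pf$. Then $\int v\,d\sigma=\mu$, and $v\ge c_R\mu$ for some $c_R>0$ by \eqref{E:green}. Also
\begin{equation}\label{E:vprime}
-\varpi v'=\int_0^x(Pf-v)\,d\sigma=\int_x^R(v-Pf)\,d\sigma .
\end{equation}
We have $v'\le0$. Indeed, on a maximal interval where $v'>0$, the function $v-Pf$ would be increasing. Then $\varpi v'$, which vanishes at both ends of that interval, could not be positive inside it. Define
\[
q=\max\{-v',\,\mu^2x(R-x)\},\qquad
j=\frac1\varpi\int_0^x(A^\alpha g^{1+\alpha}-g)\,d\sigma .
\]
The last integrand has integral zero over $[0,R]$ and can change sign only from positive to negative. Hence
\begin{equation}\label{E:j}
0\le j\le\frac1\varpi\int_x^Rg\,d\sigma\le g\,\frac{\sigma([x,R])}\varpi,
\qquad\text{and}\quad j\le CA^\alpha x\ \text{ on }[0,R/2].
\end{equation}
For $\chi_0>0$, solve
\begin{equation}\label{E:ode}
\tilde g'=-\max\big\{\chi(v)q\tilde g-j,\ \tfrac45\chi(v)q\tilde g\big\},\qquad\tilde g(0)=1 .
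\end{equation}
The solution is positive and decreasing, and
\begin{equation}\label{E:logder}
\tfrac45\chi(v)q\le-\tilde g'/\tilde g\le\chi(v)q .
\end{equation}
As $\chi_0$ increases from $0$ to $\infty$, the integral $\int\tilde g^\gamma d\sigma$ decreases strictly and continuously from $\sigma([0,R])$ to $0$. So exactly one $\chi_0$ gives
\[
\int\tilde g^\gamma d\sigma=\max\{\beta^{-2},\mu A^{-\gamma}\}.
\]
The number $A$ and the functions $v,q,j\in C([0,R])$ depend continuously on $f\in\mathcal S$. By strict monotonicity, so does this $\chi_0$. Thus $f\mapsto\tilde g^\gamma$ maps $\mathcal S$ continuously into itself, and Schauder's theorem gives a fixed point.

Fix one for each large $\beta$, so that $\tilde g=g$. We shall verify that
\begin{equation}\label{E:checks}
\text{(a) }\ \mu A^{-\gamma}\ge\beta^{-2},\qquad
\text{(b) }\ q=-v',\qquad
\text{(c) }\ 5j\le\chi(v)qg .
\end{equation}
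Then $u=Ag$ satisfies $Pf=u^\gamma$ and
\[
\varpi\big(u'-u\chi(v)v'\big)=\int_0^x(u^{1+\alpha}-u)\,d\sigma ,
\]
with $u'=0$ at both ends. By elliptic regularity, $(u,v)$ is then a nonconstant classical steady state.

\smallskip
\noindent\textbf{Step 2 (The core).} All limits are taken as $\beta\to\infty$. Since $\theta\le\mu\to0$ and $f$ is monotone, $\int g\,d\sigma\to0$. We have $v(R/2)\le C\mu$ and $-\varpi v'\le\min\{\mu,P\sigma([0,x])\}$. Integration gives $v(0)\le C\mu$ in (L) and $v(0)\le C\mu\log\beta$ in (S). In both settings,
\begin{equation}\label{E:v0}
\beta v(0)\le C,\qquad v(0)/P\le C\theta\log\beta,\qquad\chi(v(0))\le\chi(v)\le C\chi(v(0)).
\end{equation}
Define $\rho>0$ by $\gamma\chi(v(0))P\rho^2=1$. On $[0,R/2]$ we have $q\le CPx$, so $-f'/f\le Cx/\rho^2$. Hence $f\ge c$ on $[0,\min\{\rho,R/2\}]$, which gives
\[
\rho^d\le C\theta\to0,\qquad A^\alpha\le C\rho^{-d}\int g\,d\sigma=o(\rho^{-2}).
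\]
Fix $Y\ge1$ and consider $0\le x\le Y\rho$. There $f\ge c_Y$, so \eqref{E:vprime} and \eqref{E:v0} give
\[
-v'=(1+o(1))\frac P\varpi\int_0^xf\,d\sigma\ge c_YPx .
\]
Moreover, $\beta(v(0)-v(x))\le C_Y\beta P\rho^2\le C_Y\beta\mu\rho^{2-d}\to0$, and $j=o(x/\rho^2)$. So (b) and (c) hold on $[0,Y\rho]$. By \eqref{E:ode}, $f(\rho y)$ converges locally uniformly to the solution of
\[
-(\log f_*)'=y^{1-d}\int_0^yf_*(z)z^{d-1}\,dz,\qquad f_*(0)=1 .
\]
This solution and its mass $M_d=\int_0^\infty f_*z^{d-1}dz$ are
\[
f_*=\sech^2(y/\sqrt2),\quad M_1=\sqrt2;\qquad\qquad f_*=(1+y^2/8)^{-2},\quad M_2=4 .
\]

\noindent\textbf{Step 3 (The tail).} Fix $Y$ with $\int_0^Yf_*z^{d-1}dz>0.95M_d$. Put $x_1=\rho\,\theta^{-3/(4d)}$, which tends to zero. By \eqref{E:v0},
\[
\int_0^{x_1}v\,d\sigma\le CP\rho^d\theta^{1/4}\log\beta=o(P\rho^d).
\]
Therefore
\begin{equation}\label{E:middle}
-\varpi v'\ge0.95M_dP\rho^d\qquad\text{on }[Y\rho,x_1].
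\end{equation}
By \eqref{E:logder}, on this interval $-f'/f\ge1/\rho$ in (L) and $-f'/f\ge3/x$ in (S). Thus, on $[0,x_1]$,
\[
f\le Ce^{-x/\rho}\ \text{ in (L)},\qquad f\le C(1+x/\rho)^{-3}\ \text{ in (S)}.
\]
In both settings $f(x_1)=o(\theta)$. Monotonicity of $f$ and dominated convergence now give
\begin{equation}\label{E:theta}
\theta\sim M_d\rho^d,\qquad\gamma\chi(v(0))\mu=\theta/\rho^2\sim M_d\rho^{d-2}.
\end{equation}
On $[x_1,R]$ we have $Pf=o(\mu)$, so \eqref{E:vprime} gives
\[
-v'\ge(c_R-o(1))\,\mu\,\sigma([x,R])/\varpi\ge c\mu(R-x).
\]
Together with \eqref{E:middle} and \eqref{E:theta}, this proves (b) on all of $[0,R]$. By \eqref{E:j}, it also proves (c) on $[x_1,R]$, provided that
\begin{equation}\label{E:outer}
\liminf\chi(v(x_1))\,\mu>5/c_R .
\end{equation}

\noindent\textbf{Step 4 (Setting (L)).} By \eqref{E:theta}, $\chi(v(0))\mu\to\infty$, so \eqref{E:outer} holds. On $[Y\rho,x_1]$ we have $\chi(v)q\ge c/\rho$ and $j\le Rg$. Hence (c) holds everywhere. The exponential decay of $f$ gives $A\to A_*$, where
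\[
A_*^\alpha=\int_0^\infty f_*^{1/\gamma}\,dy\Big/\int_0^\infty f_*^{(1+\alpha)/\gamma}\,dy .
\]
So (a) holds and $\theta=\mu A^{-\gamma}$. By \eqref{E:theta}, $\gamma\chi(v(0))\mu\sim2/\theta$, that is,
\[
\chi_0\sim\frac{2A_*^\gamma}{\gamma s^2}\,e^{\beta v(0)}\beta^2\le C\beta^2 .
\]
On the interval $(0,L)$,
\[
v(0)=\int\frac{\cosh(L-x)}{\sinh L}\,Pf\,dx\sim\mu\coth L .
\]
If $\gamma=1$, then $A_*=\mathcal I_\alpha^{-1/\alpha}$. The choice $s=2\tanh L$ completes the proof of (1).

\smallskip
\noindent\textbf{Step 5 (Setting (S)).} Here $\gamma\chi(v(0))\mu\to4$ and $x_1\asymp\rho^{1/4}$. Since $\beta^{-2}\le\theta\le\mu$,
\[
\tfrac12-o(1)\le\frac{\log(1/\rho)}{\log\beta}\le1+o(1).
\]
From $-xv'\le\mu$ we get
\begin{equation}\label{E:vlog}
v(x)\le v(R)+\mu\log(R/x),\qquad\text{where }v(R)\le C\mu .
\end{equation}
Inserting this in \eqref{E:vprime} shows that $-xv'/\mu\to1$ whenever $x/\rho\to\infty$ and $x\to0$. Also $v(0)-v(Y\rho)\le C_Y\mu$ for each fixed $Y$. Hence $v(0)-v(x)=\mu(\log(x/\rho)+o(\log\beta))$ uniformly for $\rho\le x\le R$, and
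\begin{equation}\label{E:chi-profile}
\chi(v(x))\mu=\frac4\gamma\exp\Big(\frac{s\log(x/\rho)}{\log\beta}+o(1)\Big),\qquad
\chi_0\mu=\frac4\gamma\exp\Big(\frac{s\log(1/\rho)}{\log\beta}+o(1)\Big).
\end{equation}
In particular, $\chi_0\le C\beta\log\beta$.

On $[x_1,\sqrt{x_1}]$ we have $-xv'\ge\mu/2$, so $-g'/g\ge1/(\gamma x)$. Thus $g(\sqrt{x_1})=o(g(x_1))$. For $x\le x_1$ it follows that
\[
xj\le\int_x^Rg\,d\sigma\le x_1g(x)+R^2g(\sqrt{x_1})=o(g(x)).
\]
Since $x\chi(v)q\ge c$ on $[Y\rho,x_1]$, (c) holds there. It remains to arrange (a) and \eqref{E:outer}.

For general $\alpha,\gamma,R$, put $\delta=\min\{\frac18,\frac\alpha{4\gamma}\}$ and $x_2=\rho\beta^\delta\le\rho^{3/4}$. Choose $s$ so that
\[
\frac4\gamma e^{s\delta}>\max\{5/c_R,\,10\}.
\]
Then \eqref{E:chi-profile} gives \eqref{E:outer}, and also $-g'/g\ge4/x$ on $[x_2,x_1]$. Hence
\[
\int g\,d\sigma\le x_2^2+R^2(x_2/x_1)^4\le Cx_2^2 .
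\]
So $A^\alpha\le C\beta^{2\delta}$ and $A^\gamma\le C\beta^{1/2}$, which gives (a).

Finally, let $\gamma=1$ and $R\le1$, and take $s=2$. Integrating \eqref{E:vlog} gives $\mu\le R^2v(R)/2+\mu R^2/4$, so we may take $c_R=3/2$. Then \eqref{E:outer} holds because $4>10/3$. Since $\int g\,d\sigma=\theta\le C\rho^2$, the height $A$ is bounded. This gives (a) and $\log(1/\rho)\sim\frac12\log\beta$. By \eqref{E:chi-profile}, $\chi_0\mu\to4e$, that is, $\chi_0\sim2e\beta\log\beta$.
\end{proof}

\section{Sharp constants and proof of Theorem~\ref{T:constants}}\label{S:constants}

In this section $m=\gamma=1$ and $N\le2$. We first present two lemmas. Let $\mathcal N$ be the fundamental solution of $-\Delta$ in $\R^N$. The limit problem is
\begin{equation}\label{E:limit}
U_\tau=\Delta U-\nabla\cdot(UB)-aU^{1+\alpha},\qquad B=\kappa(\tau)\nabla\mathcal N*U,
\qquad(\tau,y)\in\R\times\R^N,
\end{equation}
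with a constant $a\ge0$ and a locally Lipschitz function $\kappa\ge0$. We consider bounded, nonnegative, uniformly continuous classical solutions with $U\in C(\R;L^1(\R^N))$. The mass $M(\tau)=\int U$ satisfies $M'=-a\int U^{1+\alpha}$, so it never vanishes unless $U\equiv0$.

\begin{lemma}\label{L:liouville}
Let $U\not\equiv0$ be such a solution, and suppose that $\kappa(\tau)M(\tau)\le\bar\kappa$ for all $\tau$, where $\bar\kappa>0$. If $N=2$, then $\bar\kappa\ge8\pi$. If $N=1$, then
\[
\int U(0,y)^{1+\alpha}\,dy\le\mathcal I_\alpha\Big(\frac{\bar\kappa M(0)}8\Big)^\alpha M(0).
\]
\end{lemma}

\begin{proof}
If $N=2$, assume for contradiction that $\bar\kappa<8\pi$. Put $V=U/M$ and $Q(\tau,s)=\sup_{|E|=s}\int_EV(\tau)$.

\smallskip
\noindent\textbf{Step 1 (A barrier).} Define
\[
\begin{array}{llll}
\Pi(s)=4, & \Xi(z)=\tanh z, & k(\theta)=8/\theta & \text{if }N=1,\\[2pt]
\Pi(s)=4\pi s,\quad & \Xi(z)=z/(1+z),\quad & k(\theta)=8\pi\quad & \text{if }N=2 .
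\end{array}
\]
By the isoperimetric inequality, a set of measure $s$ has perimeter at least $\Pi(s)^{1/2}$. Fix $\ell>1$, with $\ell\bar\kappa<8\pi$ if $N=2$. For $\bar Q=\ell\,\Xi(z)$ and $z=s/\theta(\tau)$, a computation gives
\[
\bar Q_\tau-\Pi\bar Q_{ss}-\bar\kappa\bar Q\bar Q_s
=\bar Q_s\big[\Xi(z)(k(\theta)-\ell\bar\kappa)-z\theta'\big].
\]
Where $\bar Q\le1$ we have $z\le C_\ell\,\Xi(z)$. Given $\tau_0<0$, choose $\theta_0>0$ so small that $k(\theta_0)>\ell\bar\kappa$ and $Q(\tau_0,s)\le\ell\,\Xi(s/\theta_0)$ for all $s$. Let
\[
\theta'=(k(\theta)-\ell\bar\kappa)/C_\ell,\qquad\theta(\tau_0)=\theta_0 .
\]
Then $\theta$ increases, and
\begin{equation}\label{E:super}
\bar Q_\tau\ge\Pi\bar Q_{ss}+\bar\kappa\bar Q\bar Q_s\qquad\text{where }\bar Q\le1 .
\end{equation}

\noindent\textbf{Step 2 (Comparison).} We claim that $Q\le\bar Q$ for $\tau\ge\tau_0$. Fix $\lambda_0>\bar\kappa\ell/\theta_0\ge\bar\kappa\bar Q_s$. If the claim fails, then for some $\delta>0$ there is a first time $\tau_1>\tau_0$ at which $Q$ touches $\bar Q+\delta e^{\lambda_0\tau}$. Since $Q(\tau,0)=0$ and $Q\le1<\ell$, this happens at some $s_1\in(0,\infty)$, where $\bar Q\le1$. Put
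\[
\delta_1=\delta e^{\lambda_0\tau_1},\qquad\lambda=\bar Q_s(\tau_1,s_1),\qquad\mathcal D(l)=|\{V(\tau_1)>l\}| .
\]
The convex function
\[
l\mapsto\int(V(\tau_1)-l)_+=\sup_s\big(Q(\tau_1,s)-ls\big)
\]
has right derivative $-\mathcal D(l)$. At $l=\lambda$ it is touched from above by $\sup_s(\bar Q(\tau_1,s)-ls)+\delta_1$. The latter function is smooth near $\lambda$, with first and second derivatives $-s_1$ and $1/|\bar Q_{ss}(\tau_1,s_1)|$ at $\lambda$. Therefore
\[
\mathcal D(\lambda)=s_1,\qquad
\liminf_{h\downarrow0}\frac{\mathcal D(\lambda)-\mathcal D(\lambda+h)}h\le\frac1{|\bar Q_{ss}|}.
\]
The set $E=\{V(\tau_1)>\lambda\}$ is bounded, and $\int_EV(\tau_1)=\bar Q+\delta_1$. At time $\tau_1$, integrate over $E$ the equation
\[
V_\tau=\Delta V-\nabla\cdot(VB)+aV\Big(\int VU^\alpha-U^\alpha\Big).
\]
Since $\tau_1$ is the first touching time, $\int_EV_\tau\ge\bar Q_\tau+\lambda_0\delta_1$. The Cauchy--Schwarz inequality, the coarea formula and the isoperimetric inequality give
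\[
-\int_E\Delta V=\lim_{h\downarrow0}\frac1h\int_{\{\lambda<V<\lambda+h\}}|\nabla V|^2
\ge\limsup_{h\downarrow0}\frac{h\,\Pi(\mathcal D(\lambda+h))}{\mathcal D(\lambda)-\mathcal D(\lambda+h)}
\ge\Pi(s_1)|\bar Q_{ss}| .
\]
Because $(V-\lambda)_+B$ has compact support,
\[
-\int_E\nabla\cdot(VB)=-\lambda\int_E\nabla\cdot B=\lambda\kappa M\int_EV\le\bar\kappa\bar Q_s(\bar Q+\delta_1).
\]
The last term of the equation has nonpositive integral over $E$, since $E$ is a superlevel set of $U$. Altogether,
\[
\bar Q_\tau+\lambda_0\delta_1\le\Pi\bar Q_{ss}+\bar\kappa\bar Q\bar Q_s+\bar\kappa\bar Q_s\delta_1 .
\]
This contradicts \eqref{E:super} and the choice of $\lambda_0$.

\smallskip
\noindent\textbf{Step 3 (Conclusion).} Let $\tau_0\to-\infty$. If $N=2$, then $\theta(0)\to\infty$, so $Q(0,\cdot)=0$, which is absurd. If $N=1$, then $\theta(0)\to8/(\ell\bar\kappa)$. Letting $\ell\downarrow1$ gives $Q(0,s)\le\tanh(\bar\kappa s/8)$. By the Hardy--Littlewood--P\'olya majorization inequality,
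\[
\int V(0)^{1+\alpha}\le\int_0^\infty\Big(\frac{\bar\kappa}8\sech^2\frac{\bar\kappa s}8\Big)^{1+\alpha}ds
=\mathcal I_\alpha\Big(\frac{\bar\kappa}8\Big)^\alpha .\qedhere
\]
\end{proof}

\begin{lemma}[Blow-up]\label{L:blowup}
Let $\beta_n\to\infty$ and $\chi_{0,n}\le k\,\omega_N(\beta_n)$, and let $(u_n,v_n)$ be corresponding positive entire solutions with $u_n\le A_n$, where $A_n\ge1$. Put $F_n=\beta_nA_n$ and $r_n=r(F_n)$, and assume that $A_n^\alpha r_n^2$ is bounded. Given $x_n\in\overline\Omega$, define
\[
(U_n,W_n,B_n)(\tau,y)=(u_n/A_n,\ w_n,\ r_nb_n)(r_n^2\tau,\,x_n+r_ny).
\]
Then $B_n$ is uniformly bounded and $U_n$ is uniformly H\"older continuous. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(a)] $W_n(0,0)\to\infty$ and $B_n\to0$ locally uniformly.
\item[(b)] $W_n\to W(\tau)$ and $U_n\to U$ locally uniformly, on a limit domain that is $\R^N$ or a half-space. After even reflection in the second case, and a translation $y\mapsto y+\xi(\tau)$ with $\xi(0)=0$, the limit $U$ solves \eqref{E:limit} with
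\[
a=\lim A_n^\alpha r_n^2,\qquad\kappa(\tau)=e^{-W(\tau)}\lim\chi_{0,n}A_nr_n^2 .
\]
Moreover, $M\le2W\tanh L$ if $\Omega=(0,L)$, and $M\le2\pi W$ if $N=2$.
\end{itemize}
\end{lemma}

\begin{proof}
We sometimes drop the index $n$. By \eqref{E:Fr2}, $Fr^2\to0$ and $\chi_0Ar^2=\chi_0Fr^2/\beta\le2k$. By \eqref{E:drift} and \eqref{E:chi1}, $|B_n|\le C(1+W_n)^{-2}$. The function $0\le U_n\le1$ solves
\[
\partial_\tau U_n=\Delta U_n-\nabla\cdot(U_nB_n)+r^2U_n-A^\alpha r^2U_n^{1+\alpha}
\]
with zero flux, on domains whose boundaries are uniformly smooth. This gives uniform H\"older bounds and local $L^2$ bounds on $\nabla U_n$; see \cite[Chapter VI]{Lieb}.

\smallskip
\noindent\textbf{Step 1 (The signal).} Lemma~\ref{L:gradient} gives $|\nabla_y\log(1+W_n)|\le CFr^2\to0$. Applying $\beta G$ to the equation for $u$ gives
\[
w_t=w-\beta u+\int_\Omega\nabla_yG(\cdot,y)\cdot b\,\beta u\,dy+\int_\Omega G(\cdot,y)\,\beta u(1-u^\alpha)\,dy .
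\]
By Lemma~\ref{L:gradient} again, $|\partial_\tau\log(1+W_n)|\le C(Fr^2+A^\alpha r^2)\le C$. So, along a subsequence, either $W_n\to\infty$ locally uniformly, which gives (a), or $W_n\to W(\tau)$ with $W$ locally Lipschitz. Assume the latter. Passing to a further subsequence, the rescaled domains converge, and so do $U_n$, $A^\alpha r^2$ and $\chi_0Ar^2$.

\smallskip
\noindent\textbf{Step 2 (The mass).} Testing $-\Delta w+w=\beta u$ with $\zeta^2/w$ gives, for Lipschitz $\zeta$,
\begin{equation}\label{E:hardy}
\int_\Omega\zeta^2\,\frac{\beta u}w\le\int_\Omega\big(|\nabla\zeta|^2+\zeta^2\big).
\end{equation}
If $N=1$, take $\zeta=\cosh x/\cosh x_n$ for $x\le x_n$ and $\zeta=\cosh(L-x)/\cosh(L-x_n)$ for $x\ge x_n$. The right side equals $\tanh x_n+\tanh(L-x_n)$. This is at most $2\tanh L$, and it tends to $\tanh L$ in the half-line case.

If $N=2$, take
\[
\zeta=\min\Big\{1,\ \frac{\log_+(1/|x-x_n|)}{\log(1/r)}\Big\}.
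\]
The right side is at most $(2\pi+o(1))/\log(1/r)$. In the half-plane case, the part of the circle $\partial B(x_n,t)$ inside $\Omega$ subtends an angle at most $\pi+C(t+r/t)$, so $2\pi$ may be replaced by $\pi$.

In both dimensions, $\zeta\to1$ for bounded $y$, and $\beta u\,dx=Fr^NU_n\,dy=U_n\,dy/\Gamma(r)$. Passing to the limit in \eqref{E:hardy} gives the bounds on $M$, since reflection doubles the mass.

\smallskip
\noindent\textbf{Step 3 (The equation).} Put $Z_n=(W_n-W_n(\tau,0))/(Fr^2)$. Then
\[
|\nabla Z_n|\le C(1+W_n),\qquad-\Delta Z_n=U_n-W_n/F,\qquad
B_n=\chi_0Ar^2(1+W_n/\beta)^{-\beta}\nabla Z_n ,
\]
with the Neumann condition for $Z_n$. Pass to a weak limit $Z$, and reflect $U$ and $Z$ evenly if the limit domain is a half-space. Then $-\Delta Z=U$ in $\R^N$, and $U$ solves the first equation of \eqref{E:limit} weakly, with drift $\kappa\nabla Z$.

For almost every $\tau$, the field $\nabla Z-\nabla\mathcal N*U$ is bounded and harmonic, hence independent of $y$. A translation by a locally Lipschitz function $\xi(\tau)$ removes it. Duhamel's formula then gives $U\in C(\R;L^1)$, and Schauder estimates show that $U$ is classical.
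\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:constants}]
The upper bounds follow from Proposition~\ref{P:steady}. Suppose that a lower bound fails. Then there are $k$ smaller than the asserted constant, $\beta_n\to\infty$ and $0<\chi_{0,n}\le k\,\omega_N(\beta_n)$, together with global bounded solutions $u_n$ that do not converge to $1$. Let $\hat u_n\le A_n=\hat u_n(0,x_n)$ be extremal limits, and put $F_n=\beta_nA_n$ and $r_n=r(F_n)$.

\smallskip
\noindent\textbf{Step 1 (The signal at the maximum).} At $(0,x_n)$ we have $\partial_t\hat u_n=0$, $\nabla\hat u_n=0$ and $\Delta\hat u_n\le0$. At a boundary point this uses the Neumann condition. By \eqref{E:divb}, \eqref{E:chi1} and Lemma~\ref{L:gradient},
\[
A_n^\alpha-1\le-\nabla\cdot\hat b_n\le\chi_{0,n}A_n+\beta_n\chi(\hat v_n)|\nabla\hat v_n|^2\le C\chi_{0,n}A_n .
\]
So $A_n^\alpha r_n^2$ is bounded, and Lemma~\ref{L:blowup} applies to $\hat u_n$ and $x_n$.

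Alternative (a) is impossible. Indeed, it gives $J(\Lambda^2r_n^2)\to0$ for each fixed $\Lambda$, by \eqref{E:heat} and dominated convergence. Since $\varepsilon$ is bounded by \eqref{E:eps}, condition \eqref{E:hyp} would hold for a large fixed $\Lambda$ and all large $n$. Lemma~\ref{L:extremal} would then make $u_n$ converge. Hence (b) holds, and $U(0,0)=1$.

\smallskip
\noindent\textbf{Step 2 ($N=2$).} Here $\kappa\le2ke^{-W}$ and $M\le2\pi W$. Thus
\[
\kappa M\le4\pi k\,We^{-W}\le4\pi k/e<8\pi ,
\]
because $k<2e$. This contradicts Lemma~\ref{L:liouville} and proves part (2).

\smallskip
\noindent\textbf{Step 3 ($N=1$).} Since $u_n$ does not converge, Lemma~\ref{L:extremal} forces $\varepsilon>\varepsilon_0$ for large $n$. By \eqref{E:eps}, $A_n\le A$ for a constant $A$. By Step 1 and \eqref{E:green},
\[
\beta_n\int_\Omega\hat u_n(0)\le C\hat w_n(0,x_n)\le C .
\]
Together with (P2), this gives $0<\liminf_{t\to\infty}\int_\Omega u_n\le C/\beta_n$.

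Choose a new limit solution $\check u_n\le A$ along times that realize this lower limit. Its mass is minimal at $t=0$. Hence
\begin{equation}\label{E:balance}
\int_\Omega\big(\check u_n^{1+\alpha}-\check u_n\big)(0,x)\,dx=0,\qquad
0<\beta_n\int_\Omega\check u_n(0,x)\,dx\le C .
\end{equation}
We use Lemma~\ref{L:blowup} for $\check u_n$ with the constant bound $A$, so that now $r_n=1/(\beta_nA)$. By \eqref{E:balance}, the set $S_n=\{\check u_n(0,\cdot)\ge1\}$ is nonempty and $\check w_n(0,\cdot)\le C$.

By uniform H\"older continuity, the $r_n$-neighborhood of any point of $S_n$ carries mass at least $c/\beta_n$. So, along a subsequence, there are a fixed number of points $x_n^i\in S_n$ and a constant $R_0$ such that
\[
S_n\subset\bigcup_iB(x_n^i,R_0r_n),\qquad|x_n^i-x_n^{i'}|/r_n\to\infty\quad(i\ne i').
\]
Alternative (b) holds at each sequence $x_n^i$. It gives a limit $U^i\not\equiv0$ with $a=0$, so its mass $M^i$ is constant. Moreover,
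\[
\kappa(\tau)(M^i)^2\le\frac kA\,e^{-W}\,4W^2\tanh^2L\le\frac{16k\tanh^2L}{e^2A}.
\]
Apply Lemma~\ref{L:liouville} with $\bar\kappa=16k\tanh^2L/(e^2AM^i)$. At $\tau=0$ it gives
\begin{equation}\label{E:strict}
\int(AU^i)^{1+\alpha}\le\mathcal I_\alpha\Big(\frac{2k\tanh^2L}{e^2}\Big)^\alpha\int AU^i<\int AU^i ,
\end{equation}
because $k<\frac{e^2}2\mathcal I_\alpha^{-1/\alpha}\coth^2L$. By evenness, the strict inequality also holds over the original limit domain $\Omega^i$.

The integrand in the first identity of \eqref{E:balance} is negative outside $S_n$. Dividing that identity by $r_n$ and letting $n\to\infty$, we obtain for every $R\ge R_0$
\[
0\le\sum_i\int_{\Omega^i\cap(-R,R)}\big((AU^i)^{1+\alpha}-AU^i\big)(0,y)\,dy .
\]
For large $R$ this contradicts \eqref{E:strict}. Part (1) is proved.
\end{proof}

\appendix
\section{Basic properties of classical solutions}\label{S:appendix}

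We use the following facts about \eqref{E:main} with $m\ge1$. In (P2)--(P4), the solution is global, bounded and positive.
\begin{itemize}
\item[(P1)] \cite[Proposition 1.1]{I} Each positive continuous datum generates a unique positive classical solution on a maximal interval $(0,T_{\max})$. If $T_{\max}<\infty$, then $u$ is unbounded.
\item[(P2)] \cite[Theorem 2.1(1)]{II} One has $\liminf_{t\to\infty}\min u>0$.
\item[(P3)] \cite[Lemma A.1]{II} The function $u$ is uniformly H\"older continuous for $t\ge1$. Every sequence $t_n\to\infty$ has a subsequence along which $(u,v)(t_n+\cdot,\cdot)$ converges in $C^{1,2}_{\rm loc}\times C^{0,2}_{\rm loc}$ on $\R\times\overline\Omega$ to an entire classical solution. We call this a \emph{limit solution}; it is positive by (P2).
\item[(P4)] \cite[Lemma 5.1]{II} If $\int_\Omega(u-1)(u^\alpha-1)\to0$, then $\|u-1\|_\infty\to0$. If also $\chi_0<\chi_\beta^*$, then $(u,v)\to(1,1)$ exponentially in $C^1(\overline\Omega)$.
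\item[(P5)] The identity $\frac d{dt}\int u=\int(u-u^{1+\alpha})$ and Jensen's inequality give $\int u\le\max\{\int u_0,|\Omega|\}$. For global solutions they also give $\limsup_{t\to\infty}\int u\le|\Omega|$ and $\limsup_{t\to\infty}\|u\|_\infty\ge1$.
\end{itemize}

Let $p_t(x,y)$ be the Neumann heat kernel of $\Omega$. For $0<t\le1$ it satisfies the Gaussian bounds
\begin{equation}\label{E:heat}
ct^{-N/2}e^{-C|x-y|^2/t}\le p_t(x,y),\qquad
p_t(x,y)+\sqrt t\,|\nabla_yp_t(x,y)|\le Ct^{-N/2}e^{-c|x-y|^2/t}.
\end{equation}
See \cite{CK} for the lower bound and \cite{EI} for the upper bounds. Put $D=1+\operatorname{diam}\Omega$ and, for $0<t\le D$,
\[
\Gamma(t)=1\quad(N=1),\qquad\Gamma(t)=\log(eD/t)\quad(N=2),\qquad\Gamma(t)=t^{2-N}\quad(N\ge3).
\]
Then $\Gamma$ is nonincreasing and $t^{N-1}\Gamma(t)$ is nondecreasing. The Neumann Green function $G=\int_0^\infty e^{-t}p_t\,dt$ of $-\Delta+1$ is symmetric and satisfies
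\begin{equation}\label{E:green}
c\,\Gamma(|x-y|)\le G(x,y)\le C\,\Gamma(|x-y|),\qquad|\nabla G(x,y)|\le C|x-y|^{1-N}.
\end{equation}
For $N\ge2$ this follows from \eqref{E:heat} and the semigroup property. For $N=1$ it follows from the explicit formula for $G$.

For $F\ge1$, define $r=r(F)\in(0,1]$ by
\begin{equation}\label{E:r}
Fr^N\Gamma(r)=1 .
\end{equation}
Then $Fr^2\le1$ in all dimensions, and
\begin{equation}\label{E:Fr2}
Fr^2=\frac1F\quad(N=1),\qquad\qquad Fr^2=\frac1{\Gamma(r)}\le\frac2{\log F}\quad(N=2).
\end{equation}
The last inequality holds because $r^2\le1/F$.

\begin{lemma}[Gradient estimate]\label{L:gradient}
Let $F\ge1$, $0\le f\le F$, $r=r(F)$ and $w=\int_\Omega G(\cdot,y)f(y)\,dy$. Then
\[
|\nabla w(x)|\le C\int_\Omega|x-y|^{1-N}f(y)\,dy\le CFr\,(1+w(x))\qquad\text{for }x\in\overline\Omega .
\]
\end{lemma}

\begin{proof}
The region $|x-y|\le r$ contributes at most $CFr$. For $|x-y|>r$, the monotonicity of $t^{N-1}\Gamma(t)$ gives
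\[
|x-y|^{1-N}\le\frac{\Gamma(|x-y|)}{r^{N-1}\Gamma(r)}=Fr\,\Gamma(|x-y|)\le CFr\,G(x,y).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{I} L. Chen, I. Ruau and W. Shen, \emph{Chemotaxis models with signal-dependent sensitivity and a logistic-type source, I: Boundedness and global existence}, arXiv:2512.14858.

\bibitem{II} L. Chen, I. Ruau and W. Shen, \emph{Chemotaxis models with signal-dependent sensitivity and a logistic-type source, II: Persistence and stabilization}, arXiv:2604.02599. Numbering refers to the revised version, which treats the canonical coefficients.

\bibitem{III} L. Chen, I. Ruau and W. Shen, \emph{Chemotaxis models with signal-dependent sensitivity and a logistic-type source, III: Bifurcation and spike-like solutions}, arXiv:2610.20976.

\bibitem{CK} M. Choulli and L. Kayser, \emph{Gaussian lower bound for the Neumann Green function of a general parabolic operator}, Positivity \textbf{19} (2015).

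\bibitem{DNR} J. I. D\'iaz, T. Nagai and J.-M. Rakotoson, \emph{Symmetrization techniques on unbounded domains: application to a chemotaxis system on $\R^N$}, J. Differential Equations \textbf{145} (1998).

\bibitem{EI} S. D. Eidel'man and S. D. Ivasishen, \emph{Investigation of the Green matrix for a homogeneous parabolic boundary value problem}, Trans. Moscow Math. Soc. \textbf{23} (1970).

\bibitem{FS} K. Fujie and T. Senba, \emph{Global existence and boundedness in a parabolic-elliptic Keller--Segel system with general sensitivity}, Discrete Contin. Dyn. Syst. Ser. B \textbf{21} (2016).

\bibitem{GST} E. Galakhov, O. Salieva and J. I. Tello, \emph{On a parabolic-elliptic system with chemotaxis and logistic type growth}, J. Differential Equations \textbf{261} (2016).

\bibitem{HZ} X. He and S. Zheng, \emph{Convergence rate estimates of solutions in a higher dimensional chemotaxis system with logistic source}, J. Math. Anal. Appl. \textbf{436} (2016).

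\bibitem{KWX1} F. Kong, J. Wei and L. Xu, \emph{The existence and stability of spikes in the one-dimensional Keller--Segel model with logistic growth}, J. Math. Biol. \textbf{86} (2023).

\bibitem{KWX2} F. Kong, J. Wei and L. Xu, \emph{Existence of multi-spikes in the Keller--Segel model with logistic growth}, Math. Models Methods Appl. Sci. \textbf{33} (2023).

\bibitem{Lieb} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{TW} J. I. Tello and M. Winkler, \emph{A chemotaxis system with logistic source}, Comm. Partial Differential Equations \textbf{32} (2007).

\bibitem{X} T. Xiang, \emph{Dynamics in a parabolic-elliptic chemotaxis system with growth source and nonlinear secretion}, Commun. Pure Appl. Anal. \textbf{18} (2019).

\end{thebibliography}

\end{document}
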